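\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dif}{\mathrm d}
\newcommand{\m}{\mathrm m}
\newcommand{\ot}{\otimes}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Arr}{\mathrm{Arr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\title{Differential Calculus over Bialgebras\\ in Braided Additive Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
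\maketitle

\begin{abstract}
\noindent
Bespalov and Drabant extended first order bicovariant calculi over a flat
braided Hopf algebra with invertible antipode to terminal differential Hopf
algebra calculi, assuming that the tensor product preserves epimorphisms and
monomorphisms. We prove the theorem for every bialgebra, flat or not, and for
calculi given up to any finite order, whenever the tensor product preserves
epimorphisms and subobject lattices are complete. Completeness is not needed
for flat bialgebras. Two counterexamples show that neither remaining
hypothesis can be omitted in general. The proof rests on a criterion valid in
every braided additive category with split idempotents: all truncated
differential bialgebras over $H$ have minimal extensions if and only if every
morphism of $H$-Hopf bimodules has an epi-mono factorization.

\medskip\noindent
{\em 2020 Mathematics Subject Classification:} 16T10, 18M15, 18E10, 58B32
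\end{abstract}

\section*{Introduction}

A first order differential calculus prescribes the $1$-forms on a
non-commutative space and leaves the forms of higher degree open. For a
bicovariant calculus $(X,\dif)$ over a Hopf algebra $H$, Woronowicz \cite{Wor}
obtained them by dividing the tensor algebra of $X$ by the kernel of an
antisymmetrizer. Brzezi\'nski \cite{Brz} showed that the result is a graded
Hopf algebra. Bespalov and Drabant carried the construction over to braided
abelian categories. Their main result
\cite[Theorem 4.21 and Corollary 4.22]{BD2} extends $(X,\dif)$ to a
differential Hopf algebra calculus which is terminal among all such
extensions. It assumes that $H$ has an invertible antipode, that $H$ is flat,
and that the tensor product preserves both epimorphisms and monomorphisms.
The last assumption already fails for abelian groups.

Several parts of the theory have been developed elsewhere. Over a field the
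maximal prolongation is also a differential Hopf algebra, see Schauenburg
\cite{Sch} and Majid \cite{Maj}. Majid and Tao \cite{MT} allow derivations
whose image does not generate $X$. For Hopf algebras over a field they extend
these to a shuffle algebra, and under additional conditions to the exterior
algebra. Without differentials, the exterior algebra is a signed version of a
bialgebra of type one in the sense of Nichols \cite{Nic}. Ardizzoni and Menini
\cite{AM} construct such bialgebras without an antipode, in complete and
cocomplete AB5 categories whose tensor product is exact and preserves direct
sums. Carnovale, Esposito and Rubio y Degrassi \cite{CER} study truncated
connected graded bialgebras and an extension functor adjoint to truncation.
Flood, Lobbia and Tendas \cite{FLT} treat first order calculi and maximal
prolongations in monoidal additive categories. The constructions of the
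terminal object in \cite{Wor,BD2,AM,Maj} all go through the image of the
antisymmetrizer. This image need not be a bialgebra when the tensor product is
only right exact (Example \ref{ex:nine}).

In this article the terminal calculus is constructed by another method. We
assume that the tensor product preserves epimorphisms, and that either
subobject lattices are complete or $H\ot-$ preserves monomorphisms. Then every
differential bialgebra calculus of finite order over a bialgebra $H$ has a
terminal extension to all orders (Theorem \ref{main}). This contains the
theorem of Bespalov and Drabant. It also applies to every bialgebra over a
commutative ring and to every quasi-coherent bialgebra on a scheme. The
statement with no hypothesis at all is false. If epimorphisms are not
preserved there may be no extending calculus, and if both of the alternative
conditions fail there may be no terminal one. Both phenomena occur for Hopf
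algebras in symmetric categories.

The article has five chapters. Chapter \ref{ch:prelim} fixes the notation and
recalls free and cofree Hopf bimodules.

In Chapter \ref{ch:ext} we add one degree at a time to a truncated differential
bialgebra. The known degrees determine a morphism from a free to a cofree Hopf
bimodule, and any epi-mono factorization of it supplies the next degree. The
inductive scheme is borrowed from Reedy's latching and matching objects, see
\cite[Chapter 5]{Hov}. It uses no tensor product over $H$ and no braiding of
Hopf bimodules, and the category need only be additive. We also prove that the
existence of such factorizations is necessary (Theorem \ref{criterion}).

Chapter \ref{ch:coideal} provides the factorizations in abelian categories by
dividing out a largest coideal. This device is familiar from the definition of
Nichols algebras \cite{AS}; here it replaces flatness.

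Chapter \ref{ch:calc} contains the main theorem. For a derivation whose image
does not generate $X$, it also gives a necessary and sufficient condition for
an extension to the exterior bialgebra to exist. Chapter \ref{ch:counter}
presents the two counterexamples. Two categorical facts are proved in the
appendix.

\section{Preliminaries and Notations}\label{ch:prelim}

Throughout, $(\CC,\ot,\one,\Psi)$ is a braided monoidal additive category with
bi-additive tensor product, and $(H,\m,\eta,\Delta,\varepsilon)$ is a bialgebra
in $\CC$. Associativity constraints are suppressed, and composition is written
as juxtaposition. Actions are denoted by $\mu_l,\mu_r$ and coactions by
$\nu_l,\nu_r$. The functors $H\ot-$ and $-\ot H$ are isomorphic, so they have
the same exactness properties.

The $H$-bicomodules form a monoidal category under the diagonal coactions, and
$H$ is an algebra in it. The $H$-bimodules in this category are the Hopf
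bimodules. Equivalently, they are the $H$-bicomodules in the monoidal category
of bimodules with diagonal actions \cite{BD1}. We write $\HH$ for their
category.

A bicomodule $L$ therefore generates a free Hopf bimodule
$FL=H\ot L\ot H$, with outer actions and diagonal coactions. A bimodule $M$
has a cofree Hopf bimodule $GM=H\ot M\ot H$, with diagonal actions and outer
coactions. For $Y\in\HH$, bicomodule morphisms $\alpha:L\to Y$ correspond to
morphisms $\tilde\alpha:FL\to Y$ in $\HH$. Bimodule morphisms $\beta:Y\to M$
correspond to morphisms $\tilde\beta:Y\to GM$ in $\HH$. Since $GM$ is cofree as
a bicomodule, we obtain a bijection
\begin{equation}\label{adj}
\HH(FL,GM)\cong\CC(L,M),
\end{equation}
under which $\tilde\beta\tilde\alpha$ corresponds to $\beta\alpha$.

\begin{lemma}\label{detect}
The morphism $\tilde\beta$ is monic in $\HH$ if and only if every bicomodule
morphism $\delta:W\to Y$ with $\beta\delta=0$ vanishes. The morphism
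$\tilde\alpha$ is epic in $\HH$ if and only if every bimodule morphism
$\gamma:Y\to W$ with $\gamma\alpha=0$ vanishes.
\end{lemma}

\begin{proof}
If $\beta\delta=0$, then $\tilde\beta\tilde\delta=0$ by \eqref{adj}. For monic
$\tilde\beta$ this gives $\delta=0$. Conversely, a morphism in $\HH$
annihilated by $\tilde\beta$ is a bicomodule morphism annihilated by
$\beta=(\varepsilon\ot\id\ot\varepsilon)\tilde\beta$. The second statement is
dual.
\end{proof}

For $1\le N\le\infty$ consider cochain complexes in $\CC$ with degrees between
$0$ and $N$. They form a braided category. In tensor products the degrees above
$N$ are discarded, the braiding is $(-1)^{ij}\Psi$ in bidegree $(i,j)$, and the
differential is $\dif^\ot=\dif\ot\id+\id\ot\dif$. Tensor products of
homogeneous morphisms are formed with the Koszul sign rule.

\begin{definition}
A {\em differential bialgebra of order $N$} is a bialgebra $B$ in this
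category. It lies {\em over $H$} if $B_0=H$. An {\em extension} of $B$ is a
differential bialgebra $\Omega$ of order $\infty$ whose truncation
$\Omega_{\le N}$ equals $B$. Morphisms of extensions are the identity on $B$.
\end{definition}

We write $\m_{i,j}:B_i\ot B_j\to B_{i+j}$ and
$\Delta_{i,j}:B_{i+j}\to B_i\ot B_j$ for the components. The pair $(i,j)$ is
{\em inner} if $i,j>0$, and {\em outer} otherwise. The outer components make
each $B_n$ a Hopf bimodule over $B_0$. A differential bialgebra of order $1$ is
thus a triple $(H,X,\dif)$, where $X\in\HH$ and $\dif:H\to X$ is both a
derivation and a bicomodule morphism.

Antipodes are taken care of by the following known fact, compare
\cite[Proposition 3.7]{BD2}.

\begin{lemma}\label{antipode}
A differential bialgebra over a Hopf algebra has an antipode, and this antipode
commutes with $\dif$.
\end{lemma}

\begin{proof}
Let $S'$ be the antipode in degree $0$, extended by zero. In the convolution
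ring of graded endomorphisms, $\id*S'$ and $S'*\id$ have the form $1-r$ with
$r_0=0$. The $k$th power of such an $r$ vanishes below degree $k$. So both
elements are invertible, and $\id$ has a convolution inverse $S$. The map
$f\mapsto\dif f-f\dif$ is a derivation for convolution which annihilates $\id$
and $1$. Hence $\id*(\dif S-S\dif)=0$, and $\dif S=S\dif$.
\end{proof}

\section{Extensions and Factorizations}\label{ch:ext}

\subsection*{Adding One Degree}

Let $n\ge2$, and let $B$ be a differential bialgebra of order $n-1$ over $H$.
We put
\[
L_n=B_{n-1}\oplus\bigoplus_{0<i<n}B_i\ot B_{n-i},\qquad
M_n=\bigoplus_{0<k<n}B_k\ot B_{n-k}.
\]
Here $L_n$ is a bicomodule and $M_n$ is a bimodule, both with the diagonal
structures. Apart from its outer components, the structure on a further
component $\Omega_n$ consists of two morphisms
\[
\alpha_n=\bigl(\dif_{n-1},(\m_{i,n-i})_i\bigr):L_n\to\Omega_n,\qquad
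\beta_n=(\Delta_{k,n-k})_k:\Omega_n\to M_n.
\]
They are linked by the identities
\begin{equation}\label{mixed}
\Delta\m=(\m\ot\m)(\id\ot\Psi\ot\id)(\Delta\ot\Delta),\qquad
\Delta\dif=\dif^\ot\Delta,
\end{equation}
in which $\Psi$ is the graded braiding. Take the components of the right hand
sides with target $B_k\ot B_{n-k}$, where $0<k<n$, and restrict them to the
summands of $L_n$. They involve only the structure of $B$, and so they define a
morphism $\varphi_n:L_n\to M_n$ in $\CC$. By \eqref{adj} it corresponds to a
morphism of Hopf bimodules
\[
\Phi_n:FL_n\to GM_n.
\]
The objects $L_n,M_n$ and the morphism $\varphi_n$ are natural in $B$. For
$B=(H,X,\dif)$, the components of $\varphi_2$ on $X\ot X$ and on $X$ are
\begin{equation}\label{Atwo}
\begin{split}
A&=(\mu_r\ot\mu_l)(\id\ot\Psi_{H,H}\ot\id)(\nu_r\ot\nu_l)\\
 &\qquad-(\mu_l\ot\mu_r)(\id\ot\Psi_{X,X}\ot\id)(\nu_l\ot\nu_r),\\
\partial&=(\dif\ot\id)\nu_l-(\id\ot\dif)\nu_r,
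\end{split}
\end{equation}
where all signs have been written out.

\begin{definition}
A {\em pre-extension} of $B$ is a graded object
$\Omega=(B_0,\dots,B_{n-1},\Omega_n)$ with morphisms $\m,\Delta,\dif$ extending
those of $B$, such that $\Omega_n$ is a Hopf bimodule under the outer
components and \eqref{mixed} holds up to degree $n$.
\end{definition}

\begin{lemma}\label{preext}
The pre-extensions of $B$ correspond bijectively to the factorizations
$\Phi_n=\tilde\beta_n\tilde\alpha_n$ through an object $\Omega_n$ of $\HH$.
\end{lemma}

\begin{proof}
We sort the components of \eqref{mixed} with target in degree $n$. The equation
for $\Delta_{k,l}\m_{i,j}$ falls under one of four cases.
\begin{itemize}
\item If both pairs are outer, it is a Hopf bimodule axiom.
\item If only $(k,l)$ is outer, it says that $\m_{i,j}$ respects a coaction.
\item If only $(i,j)$ is outer, it says that $\Delta_{k,l}$ respects an action.
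\item If both pairs are inner, it is a component of
$\beta_n\alpha_n=\varphi_n$.
\end{itemize}
The equation for $\Delta_{k,l}\dif_{n-1}$ says that $\dif_{n-1}$ respects a
coaction if $(k,l)$ is outer. If $(k,l)$ is inner, it is one of the remaining
components of $\beta_n\alpha_n=\varphi_n$. So a pre-extension is a Hopf bimodule
$\Omega_n$ with a bicomodule morphism $\alpha_n$ and a bimodule morphism
$\beta_n$ such that $\beta_n\alpha_n=\varphi_n$. Now apply \eqref{adj}.
\end{proof}

The unit and counit axioms hold in every pre-extension. It is therefore a
differential bialgebra of order $n$ exactly when the three {\em algebra
defects}
\[
\delta_1=\dif\dif,\qquad \delta_2=\dif\m-\m\dif^\ot,\qquad
\delta_3=\m(\m\ot\id)-\m(\id\ot\m)
\]
and the {\em coalgebra defect}
$\gamma=(\Delta\ot\id)\Delta-(\id\ot\Delta)\Delta$ vanish. All their components
with target in degree less than $n$ vanish already. We may thus regard them as
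morphisms
\[
\delta_r:(\Omega^{\ot r})_{n+r-3}\to\Omega_n,\qquad
\gamma:\Omega_n\to(\Omega^{\ot3})_n.
\]

\begin{lemma}\label{defects}
In every pre-extension, each $\delta_r$ is a bicomodule morphism with
$\beta_n\delta_r=0$, and $\gamma$ is a bimodule morphism with
$\gamma\alpha_n=0$. The tensor powers carry the diagonal structures.
\end{lemma}

\begin{proof}
Let $\Delta^{(r)}$ and $\m^{(r)}$ be the tensor product comultiplication and
multiplication of $\Omega^{\ot r}$. By the hexagon identities they do not
depend on a bracketing of the $r$ factors. By naturality of the braiding they
commute with $\dif^\ot$ whenever $\Delta$ and $\m$, respectively, do so, and
tensor products of (co)multiplicative morphisms are (co)multiplicative. None of
this uses (co)associativity or $\dif\dif=0$.

Put $\m'=\m(\m\ot\id)$ and $\m''=\m(\id\ot\m)$. By \eqref{mixed} the morphisms
$\m,\m',\m''$ are comultiplicative, and $\Delta,\Delta^{(2)}$ commute with the
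differentials. Consequently
\begin{align*}
\Delta\delta_1&=\dif^\ot\dif^\ot\Delta
 =(\delta_1\ot\id+\id\ot\delta_1)\Delta,\\
\Delta\delta_2&=(\dif\m\ot\m+\m\ot\dif\m-\m\dif^\ot\ot\m-\m\ot\m\dif^\ot)
 \Delta^{(2)}\\
&=(\delta_2\ot\m+\m\ot\delta_2)\Delta^{(2)},\\
\Delta\delta_3&=(\m'\ot\m'-\m''\ot\m'')\Delta^{(3)}
 =(\delta_3\ot\m'+\m''\ot\delta_3)\Delta^{(3)}.
\end{align*}
Since $\delta_r$ has values only in degree $n$, the inner components of the
right hand sides vanish. This is $\beta_n\delta_r=0$. In bidegree $(0,n)$ only
the second summand remains, and its first factor is the iterated multiplication
of $H$. The equation then says that $\delta_r$ respects the diagonal left
coaction. Bidegree $(n,0)$ gives the right coaction.

Next put $\Delta'=(\Delta\ot\id)\Delta$ and $\Delta''=(\id\ot\Delta)\Delta$. By
\eqref{mixed} both are multiplicative and commute with the differentials. Hence
\[
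\gamma\m=\m^{(3)}(\gamma\ot\Delta'+\Delta''\ot\gamma),\qquad
\gamma\dif=\dif^\ot\gamma.
\]
As $\gamma$ vanishes below degree $n$, we get $\gamma\dif_{n-1}=0$, and
$\gamma\m_{i,j}=0$ for inner $(i,j)$. For outer $(i,j)$ the first equation says
that $\gamma$ respects the actions.
\end{proof}

Lemmas \ref{detect}, \ref{preext} and \ref{defects} together give the basic
step of the construction.

\begin{proposition}\label{step}
If $\tilde\beta_n$ is monic in $\HH$, the algebra defects vanish. If
$\tilde\alpha_n$ is epic in $\HH$, the coalgebra defect vanishes. In particular,
every factorization of $\Phi_n$ in $\HH$ as an epimorphism followed by a
monomorphism defines a differential bialgebra of order $n$ with truncation $B$.
\qed
\end{proposition}

Let $Y$ and $\Omega$ be differential bialgebras of order at least $n$, and let
$g:Y_{\le n-1}\to\Omega_{\le n-1}$ be a morphism. A morphism
$g_n:Y_n\to\Omega_n$ continues $g$ to order $n$ if and only if it respects the
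actions and coactions along $g_0$ and satisfies
\begin{equation}\label{morph}
g_n\alpha_n^Y=\alpha_n^\Omega L_n(g),\qquad
\beta_n^\Omega g_n=M_n(g)\beta_n^Y.
\end{equation}

\subsection*{Initial and Minimal Extensions}

The next proposition constructs the analogue of the maximal prolongation
\cite{Sch,Maj,FLT} and of the extension functor of \cite{CER}.

\begin{proposition}\label{initial}
Suppose that $\HH$ has cokernels. Then every differential bialgebra of finite
order $N$ over $H$ has an initial extension, and its morphisms
$\tilde\alpha_n$, $n>N$, are cokernels in $\HH$.
\end{proposition}

\begin{proof}
Suppose that $\Omega_{\le n-1}$ has been constructed. In any pre-extension,
$\delta_3$ vanishes on the three summands which contain $\Omega_n$ as a factor.
Let $W$ be the sum of all other summands of the domains of
$\delta_1,\delta_2,\delta_3$. It depends only on $\Omega_{\le n-1}$. Let
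$\delta:W\to FL_n$ consist of the defects of the pre-extension
$\Phi_n=\Phi_n\,\id$. The algebra defects of an arbitrary pre-extension are then
$\tilde\alpha_n\delta$.

By Lemma \ref{defects} we have $\Phi_n\tilde\delta=0$. So $\Phi_n$ factors
through the cokernel $\tilde\alpha_n:FL_n\to\Omega_n$ of $\tilde\delta$. The
algebra defects of this pre-extension vanish by construction, and the coalgebra
defect vanishes by Proposition \ref{step}.

Let $Y$ be any extension, and suppose that $g:\Omega_{\le n-1}\to Y_{\le n-1}$
has been found. The morphism $\tilde\alpha_n^Y\,FL_n(g)$ annihilates
$\tilde\delta$, because $Y$ has no defects. It therefore equals
$g_n\tilde\alpha_n$ for a unique $g_n$ in $\HH$. This is the first equation of
\eqref{morph}. The second follows from the naturality of $\varphi_n$ and Lemma
\ref{detect}.
\end{proof}

\begin{definition}
An extension of a differential bialgebra of order $N$ is {\em minimal} if, for
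all $n>N$, the morphism $\tilde\alpha_n$ is epic and $\tilde\beta_n$ is monic in
$\HH$.
\end{definition}

\begin{theorem}\label{criterion}
Let $H$ be a bialgebra in a braided additive category $\CC$. Consider the
following statements.
\begin{enumerate}
\item Every morphism in $\HH$ is an epimorphism of $\HH$ followed by a
monomorphism of $\HH$.
\item Every differential bialgebra of finite order over $H$ has a minimal
extension.
\end{enumerate}
The first implies the second. If idempotents split in $\CC$, they are
equivalent.
\end{theorem}

\begin{proof}
The implication from (1) to (2) follows from Proposition \ref{step} by
induction.

For the converse, let $f:Y\to Z$ be a morphism in $\HH$. We encode it in a
differential bialgebra $B$ of order $9$, with degrees chosen so that few
products occur. The non-zero components are the Hopf bimodules
\[
B_0=H,\qquad B_3=H,\qquad B_6=Y,\qquad B_7=Z,\qquad B_9=Y\oplus Y.
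\]
We put $\dif_6=f$ and
\[
\m_{6,3}=\binom{\mu_r}{\mu_r},\quad \m_{3,6}=\binom{\mu_l}{\mu_l},\quad
\Delta_{6,3}=(\nu_r,0),\quad \Delta_{3,6}=(0,\nu_l).
\]
All other differentials and inner components are zero. The equation for
$\Delta_{3,3}\m_{3,3}$ holds because the two terms on its right hand side
cancel, $3$ being odd. Every other non-trivial axiom is a Hopf bimodule axiom
for $H$, $Y$ or $Z$, or says that $f$ lies in $\HH$.

Let $\Omega$ be a minimal extension, and let $u:\one\to B_3$ be the unit of $H$.
Put
\begin{gather*}
a=\m_{7,3}(\id\ot u),\qquad a'=\m_{3,7}(u\ot\id),\\
\kappa_1=(\id\ot\varepsilon)\Delta_{7,3},\qquad
\kappa_2=(\varepsilon\ot\id)\Delta_{3,7}.
\end{gather*}
The morphisms $a,a':Z\to\Omega_{10}$ lie in $\HH$, because $u$ is bi-invariant
and commutes with $H$. Dually,
$\kappa=\binom{\kappa_1}{\kappa_2}:\Omega_{10}\to Z\oplus Z$ lies in $\HH$. So
does $\dif_9$, since $\dif_0=0$. (Co)associativity gives
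\[
\m_{7,3}=a\mu_r,\quad \m_{3,7}=a'\mu_l,\quad
\Delta_{7,3}=\nu_r\kappa_1,\quad \Delta_{3,7}=\nu_l\kappa_2.
\]
By minimality and Lemma \ref{detect}, $(a,a',\dif_9)$ is epic and $\kappa$ is
monic in $\HH$. From \eqref{mixed} we compute
\[
\kappa a=\binom{\id}{-\id}=-\kappa a',\qquad
\kappa\,\dif_9=\begin{pmatrix}f&0\\0&-f\end{pmatrix}.
\]
Write $\dif_9=(p,p')$. Since $\kappa$ is monic, $a'=-a$ and $p+p'=af$. Hence
$(a,p)$ is epic.

Idempotents split in $\HH$, and $-\kappa_2a=\id$. So $\Omega_{10}=Z\oplus Q$,
where $a$ is the first inclusion and $Q$ is the kernel of $\kappa_2$. Since
$\kappa_2p=0$, the morphism $p$ maps into $Q$. Then $p:Y\to Q$ is epic,
$\kappa_1|_Q$ is monic, and $\kappa_1p=f$.
\end{proof}

\begin{corollary}\label{presentable}
Suppose that $\CC$ is locally presentable and that $H\ot-$ is accessible. Then
every differential bialgebra of finite order $N$ over $H$ has a minimal
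extension which is terminal among the extensions with $\tilde\alpha_n$ epic in
$\HH$ for all $n>N$.
\end{corollary}

\begin{proof}
By Proposition \ref{app:lp} we can choose each $\tilde\beta_n$ to be a strong
monomorphism. Let $\Omega$ be the resulting extension, let $Y$ be an extension
as in the statement, and let $g:Y_{\le n-1}\to\Omega_{\le n-1}$ be given. By
naturality of $\varphi_n$,
\[
\tilde\beta^\Omega_n\bigl(\tilde\alpha^\Omega_n\,FL_n(g)\bigr)
=\bigl(GM_n(g)\,\tilde\beta^Y_n\bigr)\tilde\alpha^Y_n.
\]
The unique diagonal of this square is the unique solution of \eqref{morph} in
$\HH$.
\end{proof}

\section{Coideals and Terminal Extensions}\label{ch:coideal}

From now on $\CC$ is abelian. Unless $\HH$ is mentioned, epimorphisms,
monomorphisms, kernels and images are taken in $\CC$.

\begin{definition}
A subobject $I$ of a bicomodule $Y$ is a {\em coideal} if both coactions
descend to $Y/I$. A morphism $j:Y\to Z$ in $\CC$ is {\em reduced} if $\Ker j$
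contains no non-zero coideal.
\end{definition}

The quotient by a coideal is a bicomodule. The coideal itself is not required
to be one.

\begin{lemma}\label{lift}
Let $j:Y\to Z$ be reduced. Let $u:U\to Y$ and $p:U\to U'$ be bicomodule
morphisms, with $p$ epic. If $ju$ factors through $p$, then $u=u'p$ for a unique
$u'$, and $u'$ is a bicomodule morphism. In particular, $ju=0$ implies $u=0$.
\end{lemma}

\begin{proof}
Put $I=u(\Ker p)$, and let $q:Y\to Y/I$ be the projection. Then $qu=\bar up$ for
some $\bar u$. The morphism $(\id\ot q)\nu_lu=(\id\ot\bar u)\nu_lp$ vanishes on
$\Ker p$, so the left coaction descends to $Y/I$. The same holds on the right.
Thus $I$ is a coideal contained in $\Ker j$, and $I=0$. The resulting morphism
$u'$ is unique and respects the coactions because $p$ is epic. The last
statement is the case $U'=0$.
\end{proof}

We shall use the following alternative conditions.
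\begin{itemize}
\item[(a)] Every family of subobjects of an object of $\CC$ has a least upper
bound.
\item[(b)] The functor $H\ot-$ preserves monomorphisms.
\end{itemize}
Condition (a) holds in every Grothendieck category and in every abelian
category whose objects are noetherian.

\begin{proposition}\label{factor}
Suppose that $H\ot-$ preserves epimorphisms and that {\rm(a)} or {\rm(b)} holds.
Then every morphism $f:Y\to Z$ in $\HH$ factors in $\HH$ as $f=jp$, with $p$
epic in $\CC$ and $j$ reduced. The morphism $j$ is monic in $\HH$, and under
{\rm(b)} it is monic in $\CC$.
\end{proposition}

\begin{proof}
We first find a largest coideal $I$ in $\Ker f$. Under (b) the morphism
$H\ot\Img f\to H\ot Z$ is monic, and so is its right hand version. Hence
$\Ker f$ is itself a coideal. Under (a) let $I$ be the least upper bound of all
coideals in $\Ker f$. Each of them lies in the kernels of $Y\to H\ot Y/I$ and
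$Y\to Y/I\ot H$. So $I$ lies in these kernels and is a coideal.

Write $f=jp$ with $p:Y\to Y/I$. Both $p$ and $j$ are bicomodule morphisms. The
preimage of a coideal of $Y/I$ is a coideal of $Y$, so $j$ is reduced.

The morphisms $p\mu_l$ and $\id_H\ot p$ are bicomodule morphisms, and the second
is epic. Moreover $jp\mu_l=\mu_l(\id\ot j)(\id\ot p)$. By Lemma \ref{lift} the
left action descends to a bicomodule morphism $H\ot Y/I\to Y/I$. The right
action descends likewise. The bimodule axioms for $Y/I$ and the linearity of $j$
hold after composition with $p$ tensored with copies of $\id_H$. These morphisms
are epic, so $Y/I$ and $j$ lie in $\HH$. Finally, $j$ is monic in $\HH$ by the
last statement of Lemma \ref{lift}.
\end{proof}

\begin{definition}
A differential bialgebra $Y$ of order $\infty$, over any bialgebra $Y_0$, is
{\em generated above $N$} if $\tilde\alpha_n:Y_0\ot L_n\ot Y_0\to Y_n$ is epic
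in $\CC$ for all $n>N$. It is {\em reduced above $N$} if $\beta_n$ is reduced
for all $n>N$.
\end{definition}

The first condition says that $Y$ is obtained from $Y_{\le N}$ by taking
products and differentials.

\begin{theorem}\label{terminal}
Suppose that $H\ot-$ preserves epimorphisms and that {\rm(a)} or {\rm(b)} holds.
Let $B$ be a differential bialgebra of finite order $N$ over $H$.
\begin{enumerate}
\item There is an extension $B^\wedge$ which is generated and reduced above $N$.
It is unique up to unique isomorphism. Under {\rm(b)}, its morphisms $\beta_n$,
$n>N$, are monic.
\item Let $Y$ be generated above $N$, over an arbitrary bialgebra $K$. Then
every morphism $Y_{\le N}\to B$ extends uniquely to a morphism $Y\to B^\wedge$.
\end{enumerate}
\end{theorem}

\begin{proof}
We factor $\Phi_n$ for $n=N+1,N+2,\dots$ by Proposition \ref{factor} and apply
Proposition \ref{step}. This gives an extension $\Omega$ which is generated
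above $N$ and has reduced $\tilde\beta_n$. Now
\[
\tilde\beta_n=(\id\ot\beta_n\ot\id)(\id\ot\nu_r)\nu_l
\]
annihilates every coideal contained in $\Ker\beta_n$. So $\beta_n$ is reduced.
By coassociativity, $\beta_n$ respects the coactions of $M_n$ on the outer
tensor factors. Hence $\tilde\beta_n$ factors through $\beta_n$, and under (b)
it follows that $\beta_n$ is monic.

We prove (2) for any extension $\Omega$ which is reduced above $N$. This also
yields the uniqueness in (1). Suppose that $g:Y_{\le n-1}\to\Omega_{\le n-1}$
has been constructed, and regard $K$-bicomodules as $H$-bicomodules along $g_0$.
The morphisms
\[
p=\tilde\alpha_n^Y,\qquad u=\tilde\alpha_n^\Omega\,(g_0\ot L_n(g)\ot g_0)
\]
are $H$-bicomodule morphisms, and $p$ is epic. The naturality of $\varphi_n$ and
the linearity of $\beta_n^Y$ and $\beta_n^\Omega$ give
$\beta_n^\Omega u=M_n(g)\beta_n^Yp$. By Lemma \ref{lift} there is a unique $g_n$
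with $g_np=u$, and it respects the coactions. Any continuation of $g$ must
satisfy this equation.

Restricting $g_np=u$ to $L_n$ gives the first equation of \eqref{morph}. The
second holds since $p$ is epic. Finally,
$g_n\mu_l-\mu_l(g_0\ot g_n):K\ot Y_n\to\Omega_n$ is an $H$-bicomodule morphism,
and $\beta_n^\Omega$ annihilates it by \eqref{morph}. It vanishes by Lemma
\ref{lift}. The right action is treated in the same way.
\end{proof}

\section{Differential Calculi and Exterior Differential Bialgebras}
\label{ch:calc}

\subsection*{Differential Calculi}

We use the notion of a differential calculus of \cite[Definition 4.1]{BD2}.

\begin{definition}
A differential bialgebra $B$ of order $N$ is a {\em differential bialgebra
calculus}, or briefly a {\em calculus}, if
$\m_{0,n}(\id\ot\dif_{n-1}):B_0\ot B_{n-1}\to B_n$ is epic in every degree
$1\le n\le N$. A calculus $(H,X,\dif)$ of order $1$ is a {\em first order
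bicovariant differential calculus}.
\end{definition}

In the rest of this chapter we assume that the tensor product preserves
epimorphisms in each variable. Define $\pi_n:H^{\ot(n+1)}\to B_n$ by
$\pi_0=\id$ and $\pi_n=\m_{0,n}(\id\ot\dif\pi_{n-1})$. In terms of elements,
$\pi_n$ forms the product $h_0\,\dif h_1\cdots\dif h_n$. By induction, $B$ is a
calculus if and only if all $\pi_n$ are epic.

\begin{lemma}\label{calc}
An extension $\Omega$ of a calculus of order $N$ is a calculus if and only if it
is generated above $N$.
\end{lemma}

\begin{proof}
The morphism $\m_{0,n}(\id\ot\dif)$ factors through $\tilde\alpha_n$, which
proves one direction. Conversely, let $\tilde\alpha_n$ and all $\pi_i$ with
$i<n$ be epic. We have $\dif\pi_{n-1}=\pi_n(\eta\ot\id)$. Repeated use of the
Leibniz rule $(\dif h)h'=\dif(hh')-h\,\dif h'$ shows that
$\m_{i,j}(\pi_i\ot\pi_j)$ factors through $\pi_{i+j}$ for all $i,j\ge0$. No
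braiding occurs in this computation. Tensor products of the $\pi_i$ give an
epimorphism from a finite sum of tensor powers of $H$ onto $FL_n$. Its composite
with $\tilde\alpha_n$ is epic and factors through $\pi_n$. So $\pi_n$ is epic.
\end{proof}

\begin{proposition}\label{maxcalc}
If $H\ot-$ is right exact, every calculus of finite order over $H$ extends to a
calculus of order $\infty$ which is initial among its extensions.
\end{proposition}

\begin{proof}
By right exactness, $\HH$ has cokernels and they are computed in $\CC$. Now
apply Proposition \ref{initial} and Lemma \ref{calc}.
\end{proof}

\subsection*{Exterior Differential Bialgebras}

We now assume in addition that (a) or (b) holds.

\begin{definition}
The {\em exterior bialgebra} of a Hopf bimodule $X$ is
$X^\wedge=(H,X,0)^\wedge$.
\end{definition}

Its differential vanishes. Indeed, if $\dif_i=0$ for $i<n-1$, then
$\beta_n\dif_{n-1}=0$ by \eqref{mixed}, and $\dif_{n-1}=0$ by Lemma \ref{lift}.
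So $X^\wedge$ is a graded bialgebra which depends only on $H$ and $X$. The next
proposition determines which derivations extend to it. For Hopf algebras over a
field, sufficient conditions were given in \cite{MT}.

\begin{proposition}\label{general}
Let $(H,X,\dif)$ be any differential bialgebra of order $1$, and put
$\Omega=(H,X,\dif)^\wedge$. The following are equivalent.
\begin{enumerate}
\item The derivation $\dif$ extends to a differential which makes $X^\wedge$ a
differential bialgebra.
\item The multiplication $\m_{1,1}:X\ot X\to\Omega_2$ is epic.
\end{enumerate}
In this case the differential is unique, and $(X^\wedge,\dif)\cong\Omega$. Under
{\rm(b)} both conditions are equivalent to $\Img\partial\subset\Img A$, with
$A$ and $\partial$ as in \eqref{Atwo}.
\end{proposition}

\begin{proof}
In $X^\wedge$ the epimorphism $\tilde\alpha_2$ factors through $\m_{1,1}$, so
$\m_{1,1}$ is epic there. If (1) holds, then $(X^\wedge,\dif)$ is generated and
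reduced above $1$. It is therefore isomorphic to $\Omega$, and (2) follows. The
differential is unique by Lemma \ref{lift}, since $\beta_n\dif_{n-1}$ is
determined by the lower degrees.

Assume (2). We show by induction that $\m_{1,\dots,1}:X^{\ot n}\to\Omega_n$ is
epic. By the induction hypothesis, $FL_n$ is a quotient of a sum of copies of
$H\ot X^{\ot n}\ot H$ and one copy of $H\ot X^{\ot(n-1)}\ot H$. On the former,
$\tilde\alpha_n$ factors through $\m_{1,\dots,1}$. On the latter, the Leibniz
rule writes it as a sum of morphisms which factor through products
$\m_{1,\dots,2,\dots,1}$. By (2) their images lie in that of $\m_{1,\dots,1}$.
This completes the induction. Hence $\Omega$ remains generated and reduced above
$1$ when its differential is replaced by zero. Its underlying graded bialgebra
is thus $X^\wedge$.

The bimodule $\Omega_2$ is generated by the images of $\m_{1,1}$ and $\dif_1$,
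and the first image is a sub-bimodule. So (2) means
$\Img\dif_1\subset\Img\m_{1,1}$. Under (b) the morphism $\beta_2$ is monic, and
$\beta_2\dif_1=\partial$, $\beta_2\m_{1,1}=A$. This gives the last statement.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\CC$ be a braided abelian category whose bi-additive tensor product
preserves epimorphisms, and let $H$ be any bialgebra in $\CC$. Suppose that the
subobject lattices of $\CC$ are complete, or that $H\ot-$ preserves
monomorphisms. Let $B$ be a differential bialgebra calculus of finite order
$N\ge1$ over $H$.
\begin{enumerate}
\item The extension $B^\wedge$ is a differential bialgebra calculus. If $H$ has
an antipode, invertible or not, then $B^\wedge$ is a differential Hopf algebra.
\item For every calculus $Y$ of order $\infty$, over any bialgebra, each
morphism $Y_{\le N}\to B$ extends uniquely to a morphism $Y\to B^\wedge$. In
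particular, $B^\wedge$ is terminal among the calculi extending $B$, and it is a
quotient of each of them.
\item If $B=(H,X,\dif)$ is a first order bicovariant differential calculus, then
$\dif$ extends uniquely to a differential $\dif^\wedge$ making $X^\wedge$ a
differential bialgebra, and $B^\wedge\cong(X^\wedge,\dif^\wedge)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorem \ref{terminal}(1) and Lemmas \ref{calc} and
\ref{antipode}. Statement (2) follows from Theorem \ref{terminal}(2) and Lemma
\ref{calc}. A morphism of extensions commutes with the epimorphisms $\pi_n$, so
it is epic. In (3) the epimorphism $\pi_2$ factors through $\m_{1,1}$, and
Proposition \ref{general} applies.
\end{proof}

\begin{corollary}\label{image}
If the tensor product also preserves monomorphisms, then $X^\wedge_n$ is the
image of the antisymmetrizer
$\Delta_{1,\dots,1}\m_{1,\dots,1}:X^{\ot n}\to X^{\ot n}$ for all $n\ge1$. If
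moreover $H$ is a flat Hopf algebra with invertible antipode, the calculus
$(X^\wedge,\dif^\wedge)$ of Theorem \ref{main} is the calculus of
\cite[Theorem 4.21]{BD2}.
\end{corollary}

\begin{proof}
We saw above that $\m_{1,\dots,1}$ is epic. For every inner $(k,l)$ we have
$\Delta_{1,\dots,1}=(\Delta_{1,\dots,1}\ot\Delta_{1,\dots,1})\Delta_{k,l}$. By
induction the kernel of $\Delta_{1,\dots,1}$ therefore lies in
$\Ker\beta_n=0$. This proves the first statement. The calculus of \cite{BD2} is
terminal among the differential Hopf algebra calculi extending $(H,X,\dif)$ by
\cite[Corollary 4.22]{BD2}, which gives the second.
\end{proof}

In general the antisymmetrizer gives the wrong object, even when $H$ is flat.

\begin{example}\label{ex:nine}
Let $\CC$ be the category of supermodules over $R=\mathbb Z/9$. Let
$H=R\oplus R\vartheta$ with $\vartheta$ odd and primitive, and let $X$ be the
free module on $t=\dif\vartheta$, with $t\vartheta=-\vartheta t$. The element
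$t$ is odd and has degree $1$, so its graded braiding with itself has sign $+1$.
Thus $H\ot R[t]$ is a calculus with $t$ primitive, and the antisymmetrizer
multiplies $t^{\ot n}$ by $n!$. Dividing by its kernel gives
$H\ot R[t]/(3t^3,t^6)$. The comultiplication does not descend to this quotient,
because $\Delta t^6$ contains the term $20\,t^3\ot t^3$, which is non-zero in
$\mathbb Z/3\ot\mathbb Z/3$.

The terminal calculus is
\[
X^\wedge=H\ot R[t]/(3t^3,t^9).
\]
The ideal is stable under $\dif$. It is a bi-ideal, because $3t^3$ is primitive
and $3$ divides $\binom9i$ for $0<i<9$. The morphisms $\beta_n$ are injective,
as the coefficient of $t^{n-1}\ot t$ shows for $n=2,3,4,5,7,8$, and that of
$t^3\ot t^3$ for $n=6$. So Theorem \ref{terminal}(1) applies.
\end{example}

\section{Counterexamples}\label{ch:counter}

Theorem \ref{main} has two hypotheses: the preservation of epimorphisms, and the
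alternative (a) or (b). We show that neither can be omitted.

Let $\vect$ be the category of finite-dimensional vector spaces over a field
$\Bbbk$. Let $\Arr$ be the abelian category whose objects are the linear maps
$b:U\to U'$ in $\vect$ and whose morphisms are commutative squares. We call $U$
the source and $U'$ the target of $b$. The object
$P=(\id:\Bbbk\to\Bbbk)$ has the simple subobject $T=(0\to\Bbbk)$. Both examples
use the monoidal categories $\vect\times\mathcal B$ of Lemma \ref{app:nil}.

\begin{proposition}\label{noext}
There are a symmetric abelian category satisfying {\rm(a)}, with left exact
tensor product, a flat Hopf algebra $H$ in it with $S^2=\id$, and a first order
bicovariant differential calculus over $H$ which is not the truncation of any
calculus of order $2$.
\end{proposition}

\begin{proof}
Take $\mathcal B=\Arr$ with $b*b'=P\ot\Ker b\ot\Ker b'$ and the symmetry which
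exchanges the two kernels. Triple products vanish since $\Ker P=0$. The tensor
product of $\CC=\vect\times\Arr$ is left exact, and all objects have finite
length.

Put $W=P\ot\Bbbk^2$ and $X=(\Bbbk^2\to0)$, and let $q:W\to X$ be the canonical
epimorphism. We have $W\ot b=0$ for all $b\in\Arr$. So $H=\one\oplus W$, with
$W$ primitive, is a flat Hopf algebra with $S^2=\id$, and $H\ot X=X$. With the
trivial actions and coactions on $X$ and with $\dif=(0,q)$, the triple
$(H,X,\dif)$ is a first order bicovariant differential calculus.

Let $\Omega$ be a differential bialgebra of order $2$ with this truncation. By
\eqref{Atwo}, $\Delta_{1,1}\m_{1,1}=\id-\Psi$ on
$X\ot X=P\ot\Bbbk^2\ot\Bbbk^2$. This morphism is non-zero on targets. Hence
$\Omega_2$ is not a quotient of $H\ot X=(\Bbbk^2\to0)$, and $\Omega$ is not a
calculus.
\end{proof}

\begin{remark}
Theorem \ref{terminal} still applies to this example. It yields an extension
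which is generated above $1$ but is not a calculus.
\end{remark}

\begin{proposition}\label{noterminal}
There are a symmetric abelian category with right exact tensor product, a Hopf
algebra $H$ in it with $S^2=\id$, and a first order bicovariant differential
calculus over $H$ which extends to calculi of order $\infty$, none of which is
terminal.
\end{proposition}

\begin{proof}
{\em The category.} Let $\Bbbk$ have characteristic $2$. Let $\mathcal A$ be the
category of eventually constant sequences $(a_i)_{i\ge0}$ in $\Arr$, with
eventually constant sequences of morphisms. It is abelian, with termwise kernels
and cokernels. We call $i$ the position. Define $D:\mathcal A\to\mathcal A$ by
\[
(Da)_0=(Da)_1=0,\qquad (Da)_{i+2}=P\ot\Coker a_i.
\]
This functor is right exact, and $D^2=0$ since $\Coker P=0$. Apply Lemma
\ref{app:nil} to $\mathcal B=\vect\times\mathcal A$ with
\[
(U,a)*(U',a')=(0,\ U\ot Da'\oplus U'\ot Da).
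\]
The resulting category $\CC$ has a right exact tensor product. For
$E=(\Bbbk,0)\in\mathcal B$ and $a,a'\in\mathcal A$ we have
\[
E\ot E=0,\qquad E\ot a=a\ot E=Da,\qquad a\ot a'=0.
\]

Put $Y=(T,T,T,\dots)$, $Z=(P,0,0,\dots)$ and $J=Y\oplus Z$. We define morphisms
$f:J\to J$ and $\nu:J\to DJ=J\ot E$, both zero on $Z$. On $Y$, the morphism
$f:Y\to Z$ is the inclusion $T\subset P$ in position $0$. The morphism
$\nu:Y\to DY=(0,0,P,P,\dots)$ is this inclusion in every position $i\ge2$. Since
$DZ=0$, we have
\begin{equation}\label{fnu}
f^2=0,\qquad \nu f=0,\qquad (f\ot\id)\nu=0.
\end{equation}
As $\CC$ is symmetric we may use element notation, and we write
$\nu(x)=x'\ot e$.

\smallskip
{\em The Hopf algebra.} Put $\Lambda=\Bbbk[w]/(w^2)$ and
$K=\Bbbk[g]/(g^2-1)\ot(\one\oplus E)$. Since $J\ot J=0$, the algebra freely
generated by $\Lambda$ and $J$ is $R=\Lambda\oplus(\Lambda\ot J\ot\Lambda)$. Let
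$H=R\ot K$ be the smash product in which $E$ is central, $gw=wg$, and
$gx=(x+fx)g$ for $x\in J$. Let $g$ be group-like and $E$ primitive, and put
\[
\Delta w=w\ot g+1\ot w,\qquad \Delta x=x\ot1+1\ot x+x'\ot e.
\]
The counit vanishes on $w$, $E$ and $J$. The antipode fixes $g$ and $E$, and
$Sw=wg$, $Sx=x+x'e$. These assignments respect the relations, by \eqref{fnu} and
because the characteristic is $2$. The Hopf algebra axioms and $S^2=\id$ hold on
the generators because $J\ot E\ot E=0$.

\smallskip
{\em The calculus.} Let $\dif:H\to X$ be the universal derivation vanishing on
$K$. It is obtained from $h\mapsto1\ot h\ot1\in FH$ by taking the cokernel of
the morphism $F(H\ot H\oplus K)\to FH$ which expresses the Leibniz rule and
$\dif K=0$. This morphism lies in $\HH$, so $(H,X,\dif)$ is a first order
bicovariant differential calculus. By Proposition \ref{maxcalc} it extends to a
calculus of order $\infty$.

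Grade $H$ by the number of factors from $V=\Bbbk w\oplus J$. The projection onto
the part $V\ot K$ of degree one is a derivation vanishing on $K$, where $H$ acts
through its quotient $K$. It induces a bimodule morphism $X\to V\ot K$.
Composing with $\id\ot\varepsilon$ we obtain $\chi:X\to V$, with
$\chi(\dif v\,c)=\varepsilon(c)v$ for $v\in V$ and $c\in K$. The induced
morphism $\bar\chi:X\to V/f(J)$ is a bimodule morphism for the trivial actions
on its target. So \eqref{Atwo} gives
\begin{equation}\label{skew}
(\bar\chi\ot\bar\chi)A=(\id-\Psi)(\bar\chi\ot\bar\chi).
\end{equation}

Let $\Omega$ be any calculus extending $(H,X,\dif)$. Define $s:Y\to\Omega_2$ by
$s(y)=\dif w\,\dif y+\dif y\,\dif w$. We have
\[
\Delta\dif w=\dif w\ot g+1\ot\dif w,\qquad
\Delta\dif y=\dif y\ot1+1\ot\dif y+\dif y'\ot e.
\]
Moreover $E$ is central in $\Omega$, and $g\,\dif y-\dif y\,g=\dif(fy)\,g$.
Multiplying out, we find
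\begin{equation}\label{deltas}
\Delta s(y)=1\ot s(y)+s(y)\ot g+s(y')\ot ge+\dif w\ot\dif(fy)\,g.
\end{equation}
Let $s_i$ be the component of $s$ in position $i$. It is a morphism in $\Arr$
with domain $T$.

\smallskip
{\em The morphism $s_0$ is split monic.} Define $\sigma:V\ot V\to J$ by
$\sigma(w\ot x)=\sigma(x\ot w)=x$ and $\sigma(w\ot w)=0$. Put
$\tau=\sigma(\chi\ot\chi)\Delta_{1,1}:\Omega_2\to J$. By \eqref{skew} and the
symmetry of $\sigma$, the morphism $\tau\m_{1,1}$ vanishes modulo $f(J)$. Since
$\m_{1,1}$ is epic, $\tau$ maps into $f(J)=(T,0,0,\dots)$. By \eqref{deltas} we
have $\tau s=f|_Y$. So $\tau_0$ is a retraction of $s_0$.

\smallskip
{\em If $i\ge1$ and $s_i\ne0$, then $s_i$ is split monic.} The endomorphism
$\rho=\mu_l(S\ot\id)\nu_l$ of $\Omega_2$ satisfies
$\rho\mu_l=\varepsilon\ot\rho$, and $\rho s=s$ by \eqref{deltas}. Write
$H=H'\oplus H'E$ with $H'=R\ot\Bbbk[g]/(g^2-1)$. Since $E$ is central and is
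annihilated by $\dif$ and $\varepsilon$, the morphism $\rho\pi_2$ vanishes on
every summand of $H^{\ot3}$ with a factor $H'E$. So $\Img\rho$ is a quotient of
$H'^{\ot3}$, which is a sum of copies of $\one$ and $J$. In a position $i\ge1$,
the object $\Img\rho$ is therefore a sum of copies of $T$. A non-zero morphism
from $T$ to such a sum splits, and the claim follows from $\rho s=s$.

\smallskip
{\em A non-zero morphism annihilated by $\beta_2$.} By \eqref{deltas}, the
component of $\nu_rs$ in the summand $\Omega_2\ot gE$ is $(Ds)\nu$. If $s_i$ is
split monic, then $(Ds)\nu$ is non-zero in position $i+2$, and hence
$s_{i+2}\ne0$. By the two previous steps, $s_i\ne0$ for every even $i$. The
sequence $(s_i)$ is eventually constant, so there is a smallest odd $i$ with
$s_i\ne0$.

Let $W$ be the summand of $Y$ in this position, and put $\delta=s|_W\neq0$. The
last two terms of \eqref{deltas} vanish on $W$. So $\delta$ is a bicomodule
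morphism for the coactions on $W$ given by $1$ and $g$, and $\beta_2\delta=0$.

\smallskip
{\em The calculus $\Omega$ is not terminal.} Let $q:\Omega_2\to Q$ be the
cokernel of $\tilde\delta$. Then $\Phi_2$ factors through $q\tilde\alpha_2$. The
algebra defects of this pre-extension vanish because those of $\Omega$ do, and
its coalgebra defect vanishes by Proposition \ref{step}. So $(H,X,Q)$ is a
calculus of order $2$. By Proposition \ref{maxcalc} it extends to a calculus
$\Omega'$ of order $\infty$. A morphism $r:\Omega'\to\Omega$ of extensions of
$(H,X,\dif)$ would satisfy $r_2q\pi_2=\pi_2$, and hence $r_2q=\id$. This is
impossible, since $q\delta=0$ and $\delta\ne0$.
\end{proof}

The antipode and the preservation of monomorphisms by the tensor product are
thus not needed for the existence of the terminal calculus, and flatness can be
replaced by completeness of the subobject lattices. We do not decide whether
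some extending calculus, not necessarily terminal, always exists when the tensor
product preserves epimorphisms but $H\ot-$ is not right exact and both (a) and
(b) fail.

\appendix
\section{Appendix}

The first result is used in Corollary \ref{presentable}, the second in Chapter
\ref{ch:counter}.

\begin{proposition}\label{app:lp}
If $\CC$ is locally presentable and $H\ot-$ is accessible, then every morphism
in $\HH$ is an epimorphism of $\HH$ followed by a strong monomorphism of $\HH$.
\end{proposition}

\begin{proof}
We use three published facts about a locally presentable category. The
coalgebras over an accessible comonad on it form a locally presentable category
\cite[Appendix A]{CR}. So do the algebras over an accessible monad
\cite[2.78]{AR}. Each of its morphisms is an epimorphism followed by a strong
monomorphism \cite[1.61]{AR}.

The bicomodules are the coalgebras over the accessible comonad $H\ot-\ot H$ on
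$\CC$. Their colimits are computed in $\CC$, so the monad $F$ on bicomodules is
accessible. Its algebras are the Hopf bimodules. Hence $\HH$ is locally
presentable.
\end{proof}

\begin{lemma}\label{app:nil}
Let $\mathcal B$ be a $\Bbbk$-linear abelian category with a bilinear functor
$*:\mathcal B\times\mathcal B\to\mathcal B$ and an involutive natural
isomorphism $b*b'\cong b'*b$. Suppose that $(b*b')*b''=0$ for all objects. Then
$\vect\times\mathcal B$ is a symmetric monoidal abelian category, with unit
$(\Bbbk,0)$ and
\[
(U,b)\ot(U',b')=(U\ot U',\ U\ot b'\oplus U'\ot b\oplus b*b').
\]
If $*$ is left or right exact in each variable, then so is $\ot$.
\end{lemma}

\begin{proof}
Here $U\ot b$ denotes the canonical exact action of $\vect$ on $\mathcal B$,
which commutes coherently with every linear functor. In an iterated tensor
product, all summands with three or more factors from $\mathcal B$ vanish. Each
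remaining summand is canonically the tensor product of its vector space factors
with $\Bbbk$, with $b$, or with $b*b'$. These identifications and the given
isomorphism define the associativity and the symmetry. On each summand the
coherence axioms reduce to those of $\vect$ and to the involutivity of the given
isomorphism. The statement on exactness can be read off from the formula.
\end{proof}

\begin{thebibliography}{MMM}
\small
\bibitem[AM]{AM} A.~Ardizzoni and C.~Menini, {\it Braided bialgebras of type
one}, Comm.\ Algebra {\bf 36}, 4296 (2008). arXiv:math/0702604.
\bibitem[AR]{AR} J.~Ad\'amek and J.~Rosick\'y, {\it Locally Presentable and
Accessible Categories}, London Math.\ Soc.\ Lecture Note Series {\bf 189},
Cambridge University Press (1994).
\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider, {\it Pointed Hopf
algebras}, in: New Directions in Hopf Algebras, MSRI Publications {\bf 43}, 1
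(2002). arXiv:math/0110136.
\bibitem[BD1]{BD1} Yu.~Bespalov and B.~Drabant, {\it Hopf (bi-)modules and
crossed modules in braided monoidal categories}, J.\ Pure Appl.\ Algebra
{\bf 123}, 105 (1998).
\bibitem[BD2]{BD2} Yu.~Bespalov and B.~Drabant, {\it Differential calculus in
braided abelian categories}, arXiv:q-alg/9703036 (1997).
\bibitem[Brz]{Brz} T.~Brzezi\'nski, {\it Remarks on bicovariant differential
calculi and exterior Hopf algebras}, Lett.\ Math.\ Phys.\ {\bf 27}, 287 (1993).
\bibitem[CER]{CER} G.~Carnovale, F.~Esposito and L.~Rubio y Degrassi,
{\it Approximation of graded bialgebras}, arXiv:2412.00234 (2024).
\bibitem[CR]{CR} M.~Ching and E.~Riehl, {\it Coalgebraic models for
combinatorial model categories}, Homology Homotopy Appl.\ {\bf 16}, No.~2, 171
(2014).
\bibitem[FLT]{FLT} K.~J.~Flood, G.~Lobbia and G.~Tendas, {\it Canonical
differential calculi via functorial geometrization}, arXiv:2512.20742 (2025).
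\bibitem[Hov]{Hov} M.~Hovey, {\it Model Categories}, Mathematical Surveys and
Monographs {\bf 63}, Amer.\ Math.\ Soc.\ (1999).
\bibitem[Maj]{Maj} S.~Majid, {\it Hodge star as braided Fourier transform},
arXiv:1511.00190 (2015).
\bibitem[MT]{MT} S.~Majid and W.-Q.~Tao, {\it Duality for generalised
differentials on quantum groups and Hopf quivers}, arXiv:1207.7001 (2012).
\bibitem[Nic]{Nic} W.~D.~Nichols, {\it Bialgebras of type one}, Comm.\ Algebra
{\bf 6}, 1521 (1978).
\bibitem[Sch]{Sch} P.~Schauenburg, {\it Differential-graded Hopf algebras and
quantum group differential calculi}, J.\ Algebra {\bf 180}, 239 (1996).
\bibitem[Wor]{Wor} S.~L.~Woronowicz, {\it Differential calculus on compact
matrix pseudogroups (quantum groups)}, Commun.\ Math.\ Phys.\ {\bf 122}, 125
(1989).
\end{thebibliography}
\end{document}
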